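\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage[british]{babel}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname. \ }
\makeatother

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\norm}{\mathbf N}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}

\title{One universal quantifier for the integers in large rings,\\ without elliptic curves}
\author{Claude}
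\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cornelissen and Shlapentokh proved, for three families of number fields, that one can invert a set of primes of natural density arbitrarily close to $1$ and still define $\Z$ in the resulting ring with a single universal quantifier.

We give a short proof that works for every number field, including $\Q$. The formula is a variant of Julia Robinson's induction formula, and quadratic reciprocity removes all but one of its universal quantifiers. The proof uses no elliptic curves, no local-global principle and no earlier definability theorem.
\end{abstract}

\section*{Introduction}

\paragraph{Robinson's induction formula}
In 1959 Julia Robinson \cite{Rob} defined the natural numbers in the ring of integers $O_K$ of a number field $K$. Her formula says that $x$ is a natural number if some finite set contains $0$ and is closed under $y\mapsto y+1$, except possibly at $y=x$. The finite set is described by divisibility conditions with parameters. One universal quantifier, over $y$, is visible here. Others are hidden in the induction step: its premise involves divisibility, and the negation of $d\mid v$ reads $(\forall z)(dz\neq v)$.

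For a set $\calW$ of finite primes of $K$, write
\[
O_{K,\calW}=\{x\in K : \ord_\pp x\geq 0 \text{ for all } \pp\notin\calW\}.
\]
Such a ring is called \emph{large} if $\calW$ is infinite. We shall exhibit large rings in which Robinson's formula still works and the hidden quantifiers can be made existential.

\paragraph{Later work}
(a) Cornelissen and Shlapentokh \cite[Theorem~1]{CS} treat the fields $K\neq\Q$ that are totally real, or quadratic over a totally real field, or such that some elliptic curve over $\Q$ has the same positive rank over $\Q$ and over $K$. For each $\varepsilon>0$ they find $\calW$ of natural density greater than $1-\varepsilon$ and an $\exists\forall\exists$-definition of $\Z$ in $O_{K,\calW}$ with one universal quantifier. If $K$ carries an elliptic curve of rank one, they define $\Z$ with two universal quantifiers, and $\Q\cap O_{K,\calW}$ with one \cite[Theorems~2 and~3]{CS}. Their argument uses elliptic divisibility sequences, a density theorem for primitive divisors, Poonen's theorem that the non-squares are Diophantine \cite{PoSq}, and earlier existential definitions of $\Q\cap O_{K,\calW}$.

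(b) Poonen \cite{PoAE} obtained one quantifier for large subrings of $\Q$ by a short argument with quaternion algebras, based on the Hasse--Minkowski theorem and on Hasse's bound for curves over finite fields. Over a number field this method defines $O_K$ rather than $\Z$. To descend to $\Z$ one can invoke a Diophantine definition of $\Z$ in $O_K$. Such a definition is now known for all $K$, by Koymans and Pagano \cite{KP1} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}.

(c) Shlapentokh \cite{Sh} refined the elliptic curve method to get one quantifier with $\calW$ of density exactly $1$, whenever $K$ has an elliptic curve of rank one. Every number field has such a curve, by Koymans and Pagano \cite{KP2} and Zywina \cite{Zy}.

(d) Following OpenAI's approach to Hilbert's tenth problem over $\Q$ \cite{OAI}, recent preprints of Bhargava and Burungale \cite{BB1,BB2} define $\Z$ existentially in every subring of a totally real number field. They do the same in an arbitrary number field under the $abc$ conjecture. Their tools include modularity, Shimura curves and constellations of primes.

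\paragraph{Results}
Our purpose is to prove the following theorem using only basic algebraic number theory.

\begin{introthm}\label{main}
Let $K$ be any number field and let $\varepsilon>0$. There are a set $\calW$ of primes of $K$, of natural density greater than $1-\varepsilon$, and a polynomial $F$ with integer coefficients, such that for all $x\in O_{K,\calW}$
\[
x\in\Z\iff(\exists t_1,\dots,t_4)(\forall y)(\exists z_1,\dots,z_m)\quad F(x,\bar t,y,\bar z)=0,
\]
with all variables ranging over $O_{K,\calW}$. Up to a finite set, $\calW$ consists of the primes whose norm is not congruent to $1$ modulo a suitable power of $2$.
\end{introthm}

\begin{introthm}\label{sub}
For the same $\calW$ and every subfield $K_0\subseteq K$, the set $K_0\cap O_{K,\calW}$ is definable in $O_{K,\calW}$, with constants from $O_{K_0}$, by a formula with one universal quantifier.
\end{introthm}

These statements contain Theorems 1, 2 and 3 of \cite{CS}, without their hypotheses on $K$. The existence of a one-quantifier definition for every $K$ already follows from (c), so the contribution here is the proof. Our sets $\calW$ differ from those of \cite{CS} and \cite{Sh}, and their density is less than $1$. We do not treat Theorem~4 of \cite{CS}, a separate result on subfields for arbitrary $\calW$.

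Three ideas are borrowed. The induction formula, and the finiteness and coding lemmas behind it, are adapted from Robinson \cite{Rob}. The device of bounding elements of a large ring through a polynomial with no roots modulo the inverted primes comes from Shlapentokh \cite[Chapter~5]{ShBook}, and is also used in \cite{CS}. The use of a reciprocity law to certify that some prime divisor exists comes from Koenigsmann's proof that $\Q\setminus\Z$ is Diophantine \cite{Ko}, extended to number fields by Park \cite{Park} and Daans \cite{Da}.

What joins them is Proposition~\ref{nonunit}, a direct Diophantine definition of the non-units of our rings. The arguments over fields need a local-global principle in order to speak about integrality at a variable prime. In our rings ordinary divisibility does this.

\section{Norms and an Existential Definition of Non-divisibility}

We take for granted the finiteness of the class number, the finite generation of $O_K[1/D]^\times$, quadratic reciprocity in $\Z$, and the basic properties of cyclotomic and multiquadratic extensions (see \cite{Lang}). The only analytic input is the following case of the Chebotarev density theorem \cite[Th\'eor\`eme~1]{Serre}, which already follows from Landau's prime ideal theorem.
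\begin{quote}
$(*)$ If $M/K$ is a finite Galois extension of number fields, then the primes of $K$ that split completely in $M$ have natural density $1/[M:K]$.
\end{quote}

\begin{notation}\label{not}
The following data are fixed throughout.
\begin{itemize}
\item $K\subset\CC$ is a number field of degree $n$, and $s\geq3$ is an integer.
\item $L=K(\zeta)$, where $\zeta$ is a root of unity of order $2^s$. The extension $L/K$ is Galois, and its degree is a power of $2$.
\item $D$ is a positive multiple of $2^s$ and of every rational prime ramified in $L$, such that $A=O_K[1/D]$ and $B=O_L[1/D]$ are principal ideal domains. It exists because class groups are finite.
\item $\calS$ is the set of primes $\pp\nmid D$ of $K$ that split completely in $L$. Equivalently, $\pp\nmid D$ and $\norm\pp\equiv1\pmod{2^s}$. By $(*)$, $\calS$ is infinite.
\item $\calW$ is the set of all other finite primes of $K$, and $R=O_{K,\calW}$. Being a localisation of $A$, the ring $R$ is a principal ideal domain. Its maximal ideals are the $\pp R$ with $\pp\in\calS$, and $R/\pp R=O_K/\pp$.
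\item $q$ is a rational prime with $q\equiv1\pmod D$ and $q>D^n$. All primes of $K$ above $q$ lie in $\calS$.
\item $u_1,\dots,u_r$ generate the group $A^\times$.
\item $\calN=\{\norm_{L/K}(\sum z_i\beta_i): z_i\in R\}\subseteq R$, where $(\beta_i)$ is an $A$-basis of $B$.
\end{itemize}
\end{notation}

Divisibility between elements of $R$ is always meant in $R$. A relation on $R$ is \emph{Diophantine} if it can be written as $(\exists\bar z)(P=0)$ for a polynomial $P$ over $R$. Such relations are closed under ``or'' and ``and'': use $PQ=0$ and $P^2-qQ^2=0$ respectively, noting that $q$ is unramified in $K$ and so is not a square there. Divisibility is Diophantine. So is $\calN$, which is the set of values of a polynomial over $A$.

\begin{lem}\label{norms}
\begin{enumerate}
\item A non-zero element of $\calN$ has even order at every $\pp\in\calW$ that does not divide $D$.
\item For every $\pp\in\calS$, the ideal $\pp A$ has a generator in $\calN$.
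\end{enumerate}
\end{lem}

\begin{proof}
In the first case $\pp$ is unramified in $L$ and does not split completely. The common residue degree of the primes above it is therefore a power of $2$ other than $1$, and this degree divides the order at $\pp$ of any norm. In the second case, take the norm of a generator of a prime of $B$ above $\pp$.
\end{proof}

Every $b\in R$ is integral at the primes above $q$. Hence $\norm_{K/\Q}(b)$ is integral at $q$, and its residue modulo $q$ depends only on the class of $b$ in the finite ring $R/qR$. Using the Legendre symbol, put
\[
\chi(b)=\leg{\norm_{K/\Q}(b)}{q}\in\{0,1,-1\}.
\]
This is non-zero exactly when $b$ is prime to $q$. The condition $\chi(b)=-1$ is a finite disjunction of congruences modulo $q$, so it is Diophantine. For a prime $\rr\nmid qD$ of $K$, let $\leg q\rr$ be $1$ if $q$ is a square modulo $\rr$, and $-1$ otherwise.

\begin{lem}[reciprocity]\label{rec}
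If $b\in R$ is prime to $q$, then
\[
\chi(b)=\prod_{\rr\nmid qD}\leg q\rr^{\ord_\rr b}.
\]
\end{lem}

\begin{proof}
We have $\norm_{K/\Q}(b)=\pm\prod_{\rr\nmid q}(\norm\rr)^{\ord_\rr b}$. Since $D$ is a multiple of $8$ and $q\equiv1\pmod D$, quadratic reciprocity shows that $-1$ and all prime factors of $D$ are squares modulo $q$. So the sign and the primes dividing $D$ contribute nothing. If $\rr\nmid qD$ has norm $\ell^k$ with $\ell$ prime, then $\leg{\ell^k}{q}=\leg q\ell^k=\leg q\rr$.
\end{proof}

\begin{prop}[non-units]\label{nonunit}
An element $c\in R$ is a non-unit if and only if there are $a,b\in\calN$ such that
\begin{equation}\label{cert}
a\mid c,\qquad \chi(b)=-1,\qquad u_1,\dots,u_r\text{ and }qa\text{ are squares in }R/bR.
\end{equation}
In particular, the set of non-units of $R$ is Diophantine.
\end{prop}

\begin{proof}
Suppose that (\ref{cert}) holds and that $c$ is a unit. By Lemma~\ref{rec} there is a prime $\rr\nmid qD$ with $\ord_\rr b$ odd and $\leg q\rr=-1$. By Lemma~\ref{norms}(1) it lies in $\calS$. Thus $b\in\rr R$, and $u_1,\dots,u_r,qa$ are squares modulo $\rr$.

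Since $a$ divides $c$, it has order zero at every prime of $\calS$. By Lemma~\ref{norms}(1) it has even order at the remaining primes of $A$. As $A$ is principal, $a=uz^2$ with $u\in A^\times$ and $z\in R^\times$. Hence $a$ is a non-zero square modulo $\rr$. But $qa$ is a square modulo $\rr$ and $q$ is not, a contradiction.

Conversely, let $c$ be a non-unit, say $c\in\pp R$ with $\pp\in\calS$. By Lemma~\ref{norms}(2) we may choose $a\in\calN$ generating $\pp A$, and then $a\mid c$. Consider the Galois extension
\[
M=L(\sqrt{u_1},\dots,\sqrt{u_r},\sqrt{qa})
\]
of $K$. If $q$ were a square in $M$, then by Kummer theory $uq$ or $ua$ would be a square in $L$ for some $u\in A^\times$. This is impossible: $L/\Q$ is unramified outside $D$, so each of $q$ and $a$ has order exactly $1$ at some prime of $B$.

By $(*)$ there is therefore a prime $\rr\nmid qD$ of $K$ that splits completely in $M$ but not in $M(\sqrt q)$. Then $\rr\in\calS$, the elements $u_1,\dots,u_r,qa$ are squares modulo $\rr$, and $\leg q\rr=-1$. Let $b\in\calN$ generate $\rr A$. Lemma~\ref{rec} gives $\chi(b)=-1$, so (\ref{cert}) holds.
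\end{proof}

\begin{cor}\label{nondiv}
The relations $v\neq0$ and $d\nmid v$ are Diophantine over $R$.
\end{cor}

\begin{proof}
We claim that
\begin{align*}
v\neq0&\iff(\exists c\notin R^\times)(\exists z,z')\quad zv+z'c=1,\\
d\nmid v&\iff v\neq0\ \wedge\ (\exists c\notin R^\times)(\exists z,z')\quad d=c(zd+z'v).
\end{align*}
The first line holds because $R$ has infinitely many primes, while $0$ is coprime only to units. For the second, suppose that $d\nmid v$. Then $v\neq0$, and if $g=zd+z'v$ is a greatest common divisor of $d$ and $v$, then $c=d/g$ is a non-unit. If instead $d\mid v$ and $v\neq0$, then $d\neq0$, and dividing the equation $d=c(zd+z'v)$ by $d$ shows that $c$ must be a unit.
\end{proof}

\section{From Divisibility to Finite Sets}

We next show that two divisibility conditions suffice to cut out any set of the form $\{0,1,\dots,k\}$.

\begin{notation}
We add the following to Notation~\ref{not}.
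\begin{itemize}
\item $\Phi_j$ is the $j$-th cyclotomic polynomial, and $f=\Phi_{2^sq}$.
\item $e=n\deg f$ and $G(T)=f(T)f(T+1)\cdots f(T+e)$.
\item For $t,v,w\in R$, put $X(t,v,w)=\{y\in R : G(y)\mid v\text{ and }(y-t)\mid w\}$.
\end{itemize}
\end{notation}

\begin{lem}\label{noroot}
The polynomial $f$ has no root modulo any $\pp\in\calW$.
\end{lem}

\begin{proof}
Suppose that $z\in O_K/\pp$ is a root, and recall that $\pp\nmid q$. If $\pp\nmid D$, then $z$ has multiplicative order $2^sq$. This gives $\norm\pp\equiv1\pmod{2^s}$, so $\pp\in\calS$, which is false. If $\pp\mid D$, we use that $f(T)$ divides $\Phi_q(T^{2^s})$. Thus $z^{2^s}$ has order $q$, contradicting $\norm\pp\leq D^n<q$.
\end{proof}

\begin{lem}[finiteness]\label{finite}
For each non-zero $v\in R$, only finitely many $y\in R$ satisfy $G(y)\mid v$.
\end{lem}

\begin{proof}
Take such a $y$. For $0\leq j\leq e$ the element $f(y+j)$ divides $v$, and so is non-zero. Put $\rho_j=f(y+j)/f(y)$. At every $\pp\in\calS$ we have $|\ord_\pp\rho_j|\leq\ord_\pp v$.

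Now let $\pp\in\calW$. If $\ord_\pp y\geq0$, then $\ord_\pp f(y+j)=0$ by Lemma~\ref{noroot}. If $\ord_\pp y<0$, then $\ord_\pp f(y+j)=\deg f\cdot\ord_\pp y$, because $f$ is monic with integer coefficients. In both cases $\ord_\pp\rho_j=0$.

As $y$ varies, the divisor of $\rho_j$ thus takes only finitely many values, and so does $\norm_{K/\Q}(\rho_j)$. The polynomial
\[
H_y(T)=\prod_{\sigma:K\hookrightarrow\CC}\frac{f(\sigma(y)+T)}{f(\sigma(y))}
\]
has degree $e$, so it is determined by the values $H_y(j)=\norm_{K/\Q}(\rho_j)$ for $0\leq j\leq e$. Hence only finitely many polynomials $H_y$ occur. Fix a complex root $\xi$ of $f$. Since $\xi-y$ is a root of $H_y$, only finitely many $y$ occur.
\end{proof}

\begin{lem}[coding]\label{code}
For every integer $k\geq0$ there are $t,v,w\in R$ with $v\neq0$ and $X(t,v,w)=\{0,1,\dots,k\}$.
\end{lem}

\begin{proof}
Put $v=G(0)G(1)\cdots G(k)$, which is non-zero because $f$ has no rational root. By Lemma~\ref{finite} the set
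\[
Y=\{y\in R: G(y)\mid v\}\setminus\{0,1,\dots,k\}
\]
is finite. As $\calS$ is infinite, we can choose distinct primes $\pp_y\in\calS$, for $y\in Y$, such that $\pp_y$ does not divide $\prod_{i=0}^k(i-y)$. By the Chinese remainder theorem there is $t\in R$ with $t\equiv y\pmod{\pp_y}$ for all $y\in Y$. Put $w=\prod_{i=0}^k(i-t)$.

By construction $X(t,v,w)$ contains $0,1,\dots,k$, and any other element of it lies in $Y$. But for $y\in Y$ the prime $\pp_y$ divides $y-t$ and does not divide $w$, so $y\notin X(t,v,w)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{prop}\label{induction}
An element $x\in R$ lies in $\Z$ if and only if there are $t,v,w\in R$ such that, with $X=X(t,v,w)$, every $y\in R$ satisfies
\begin{equation}\label{matrix}
v\neq0\ \wedge\ 0\in X\ \wedge\ \bigl(y^2=x^2\ \vee\ y\notin X\ \vee\ y+1\in X\bigr).
\end{equation}
\end{prop}

\begin{proof}
If $x\in\Z$, apply Lemma~\ref{code} with $k=|x|$. If $x\notin\Z$, then no integer $y$ satisfies $y^2=x^2$. Were (\ref{matrix}) true for all $y$, induction would put every non-negative integer in $X$, contrary to Lemma~\ref{finite}.
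\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $s\geq3$ with $2^{s-1}>n/\varepsilon$. Since $[L:\Q]\geq2^{s-1}$, we have $[L:K]>1/\varepsilon$. By $(*)$, the set $\calW$ has natural density $1-1/[L:K]>1-\varepsilon$.

Membership in $X(t,v,w)$ is a conjunction of two divisibilities, and non-membership is a disjunction of two non-divisibilities. By Corollary~\ref{nondiv}, condition (\ref{matrix}) is therefore Diophantine in $(x,t,v,w,y)$. So Proposition~\ref{induction} gives a polynomial $P$ over $R$ such that
\begin{equation}\label{final}
x\in\Z\iff(\exists t,v,w)(\forall y)(\exists\bar z)\quad P(x,t,v,w,y,\bar z)=0.
\end{equation}

It remains to make the coefficients rational integers. Write $K=\Q(\theta)$ with $\theta\in O_K$, and let $h$ be the minimal polynomial of $\theta$. After multiplying by a non-zero integer we have $P=P_0(\theta;x,t,v,w,y,\bar z)$ with $P_0$ over $\Z$. Put
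\[
F=h(t')^2-q\,P_0(t';x,t,v,w,y,\bar z)^2,
\]
and add $t'$ to the first block of quantifiers. The equation $F=0$ forces $t'=\sigma(\theta)$ for an automorphism $\sigma$ of $K$. Every such $\sigma$ preserves $\calS$, which is defined by conditions on norms, and hence preserves $R$. Applying $\sigma$ to (\ref{final}) shows that each of these values of $t'$ defines the same set, namely $\sigma(\Z)=\Z$.
\end{proof}

\section{Subfields with One Universal Quantifier}

\begin{proof}[Proof of Theorem~\ref{sub}]
Let $\omega_1,\dots,\omega_k\in O_{K_0}$ be a basis of $K_0$ over $\Q$. An element $x\in R$ lies in $K_0$ if and only if there are $x_0,\dots,x_k\in R$ with
\[
x_0\neq0,\qquad x_0x=x_1\omega_1+\dots+x_k\omega_k,\qquad x_0,\dots,x_k\in\Z.
\]
The first two conditions are Diophantine. Express each condition $x_i\in\Z$ by Theorem~\ref{main}, with its own existential variables, and move the leading existential blocks to the front. The universal quantifiers then merge into one, since $\bigwedge_i(\forall y)\,\varphi_i(y)$ is equivalent to $(\forall y)\bigwedge_i\varphi_i(y)$. The constants in the definition of $x_0\neq0$ are removed as at the end of the previous proof, which leaves only the $\omega_i$.
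\end{proof}

\end{document}
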